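\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\RHom}{\mathbb{R}Hom}
\DeclareMathOperator{\rad}{rad}
\newcommand{\La}{\Lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\mathsf{T}}

\title{There is no Gabriel theorem for $n$-representation infinite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every $n\geq2$, the set of Cartan matrices of $n$-representation infinite algebras is not recursively enumerable. We also prove that no algorithm decides whether a given quiver carries a cubic $3$-Calabi-Yau potential. It follows that higher APR tilting cannot produce all $n$-representation infinite algebras from an effectively given family, even up to their Cartan matrices.
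\end{abstract}

\maketitle

\section{Introduction}

By Gabriel's theorem \cite{Ga}, one can see from an acyclic quiver, or equivalently from its Cartan matrix, whether its path algebra is representation infinite. In higher Auslander-Reiten theory, the place of these path algebras is taken by the \emph{$n$-representation infinite algebras} of Herschend, Iyama and Oppermann \cite{HIO}. They correspond bijectively to the graded $(n+1)$-Calabi-Yau (CY) algebras of Gorenstein parameter $1$ \cite{AIR,Ke,MM}. Their definition consists of infinitely many conditions, and much work has gone into constructing them. Examples come from tensor products and McKay quivers \cite{HIO,DG} and from tilting bundles \cite{To2}. Mizuno and Yamaura \cite{MY} obtain new examples from old ones by higher APR tilting, and Tomonaga \cite{To1} does so by silting mutation.

Behind these constructions lies the search for a higher Gabriel theorem: which quivers, with how many relations, belong to $n$-representation infinite algebras? For $n=2$ this is closely related to the problem of finding the quivers that carry a CY potential. Bocklandt \cite{Bo} showed that, for a given quiver and degree, either no potential or almost every potential is CY, and he decided between the two cases for the simplest quivers. Small quivers carrying algebras of polynomial growth are studied in \cite{GR}.

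In this paper we show that no such theorem exists. To a Turing machine we attach a quiver $Q$ and, for each $n\geq2$, a unitriangular integer matrix $C$, and we prove the following equivalences (Theorem \ref{main}).
\[
\left\{\begin{array}{c}\text{the machine}\\ \text{never halts}\end{array}\right\}
\Longleftrightarrow
\left\{\begin{array}{c}\text{$Q$ carries a cubic}\\ \text{$3$-CY potential}\end{array}\right\}
\Longleftrightarrow
\left\{\begin{array}{c}\text{$C$ is the Cartan matrix of an}\\ \text{$n$-representation infinite algebra}\end{array}\right\}
\]
Hence neither these quivers nor these Cartan matrices can be recognized, or even listed, by an algorithm (Corollary \ref{cor1}). There is an obvious necessary condition on $C$: the Coxeter transformation must predict nonnegative dimension vectors for all preprojective modules. For path algebras and $n=1$ this condition is also sufficient. All of our matrices satisfy it, so the obstruction is of another kind.

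We give two applications. Every effectively given family of $n$-representation infinite algebras, together with all its iterated higher APR tilts, misses some Cartan matrix (Corollary \ref{cor2}). Moreover, it is undecidable whether a given algebra is $n$-representation infinite, and for $n=2$ this is already so for algebras with three simple modules (Corollary \ref{cor3}). We make no claim about the smaller class of $n$-representation tame algebras.

The closest earlier result is Anick's theorem that one cannot decide whether a finitely presented graded algebra has global dimension at most two \cite{An2}; see also \cite{MR} for dg algebras. These results, like Corollary \ref{cor3}, concern a \emph{given} presentation. The input in our main theorem contains no relations. The machine must therefore be detected by generic relations, by all their degenerations and, for $n\geq3$, by every other algebra with the same Cartan matrix. We achieve this by writing the computation on the vertices of a quiver, in the manner of Wang's dominoes \cite{Wa}. We then embed the resulting quadratic algebra in a Jacobian algebra, as an algebraic counterpart of Davis's reflection trick \cite{Da}. The leading term arguments follow Anick \cite{An1}, and were applied to potentials in \cite{Bo}.

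\bigskip
\noindent\textbf{Notations.}
We fix an algebraically closed field $K$ of any characteristic and write $D$ for the $K$-dual. Algebras need not be indecomposable. Paths are composed from left to right, and $s(a)$ and $t(a)$ are the source and target of $a$. The Cartan matrix of a basic algebra $\La$ is $(\dim e_i\La e_j)_{i,j}$. The Hilbert series of a graded algebra $A$ with vertex idempotents $e_i$ is the matrix $(\sum_d\dim(e_iA_de_j)\,t^d)_{i,j}$. We write $C^{-\tr}$ for the transpose of $C^{-1}$.

\section{Preliminaries}

This section collects what we need about $n$-representation infinite algebras, potentials and Turing machines.

\subsection{$n$-representation infinite algebras}

For a finite dimensional algebra $\La$ of global dimension at most $n$, put $\nu_n^{-1}:=\RHom_\La(D\La,-)[n]$.

\begin{df}\cite{HIO}
We call $\La$ \emph{$n$-representation infinite} if the complex $\nu_n^{-d}\La$ has cohomology only in degree $0$ for all $d\geq0$. Its \emph{$(n+1)$-preprojective algebra} is the tensor algebra $\widehat\La:=T_\La\Ext^n_\La(D\La,\La)$.
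\end{df}

A locally finite $\mathbb N$-graded algebra $A$ is \emph{$m$-CY of Gorenstein parameter $\ell$} if it is a perfect graded bimodule over itself and $\RHom_{A^e}(A,A^e)[m](-\ell)\simeq A$ as graded bimodule complexes.

\begin{thm}\label{corr}
\begin{enumerate}
\item \cite{Ke,MM}, \cite[Theorem 4.35]{HIO} If $\La$ is $n$-representation infinite, then $\widehat\La$ is $(n+1)$-CY of Gorenstein parameter $1$.
\item \cite[Theorem 4.12]{MM} If $A$ is $(n+1)$-CY of Gorenstein parameter $\ell\geq1$ and $A_0$ is semisimple, then the triangular matrix algebra $\nabla A:=(A_{l-k})_{0\leq k,l<\ell}$ is $n$-representation infinite.
\end{enumerate}
\end{thm}

Let $\La$ be basic and $n$-representation infinite, with Cartan matrix $C$. Put $S:=\La/\rad\La$ and $\beta_m^d(i,j):=\dim e_i\Tor_m^{\widehat\La}(S,S)_d\,e_j$. The degree $0$ part of this Tor space is $\Tor_m^\La(S,S)$, and the minimal bimodule resolution of $\widehat\La$ is self-dual. Therefore
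\begin{equation}\label{betti}
\sum_m(-1)^m\beta^0_m=C^{-1},\qquad \beta_m^d(i,j)=\beta_{n+1-m}^{1-d}(j,i).
\end{equation}
In particular, the Hilbert series of $\widehat\La$, in a variable $s$, is
\begin{equation}\label{cox}
\bigl(C^{-1}-(-1)^ns\,C^{-\tr}\bigr)^{-1}=\sum_{d\geq0}C\Phi^ds^d,\qquad\text{where }\Phi:=(-1)^nC^{-\tr}C.
\end{equation}
We call an invertible integer matrix $C$ \emph{$n$-positive} if $C\Phi^d$ has nonnegative entries for all $d\geq0$. This is the necessary condition mentioned in the introduction.

\subsection{Dg path algebras and potentials}

By a \emph{dg path algebra} $\Gamma$ we mean the path algebra of a finite quiver whose arrows, called \emph{generators}, have a cohomological degree $\leq0$ and a \emph{length} $\geq1$. Its differential is required to preserve source, target and length. We call $\Gamma$ \emph{acyclic} if its cohomology lies in degree $0$. The \emph{Euler series} of $\Gamma$ is the alternating sum of the Hilbert series, with respect to length, of its cohomological components. It depends only on the generators, and it is the Hilbert series of $H^0\Gamma$ when $\Gamma$ is acyclic.

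Suppose that each generator $g$ is labelled by a word $[g]$ of the same length in a finite ordered alphabet. We label paths by concatenation, and we compare words of equal length lexicographically.

\begin{lem}\label{lead}
Assume that each $dg$ is a combination of paths with labels $\leq[g]$, and let $d_0g$ be the part with label $[g]$. If $(\Gamma,d_0)$ is acyclic, then so is $\Gamma$. In this case, a set of paths which is a basis of $H^0(\Gamma,d_0)$ is also a basis of $H^0\Gamma$.
\end{lem}

\begin{proof}
In each length, the labels define a finite filtration of $\Gamma$ by subcomplexes, with associated graded complex $(\Gamma,d_0)$. The spectral sequence is concentrated in cohomological degree $0$, so it degenerates.
\end{proof}

We use two kinds of dg path algebras. In both, the ordinary arrows have degree $0$ and length $1$.

First, let $P$ be a finite quiver and $R$ a finite set of \emph{quadratic relations}, that is, of combinations of parallel paths of length $2$. We obtain $\Gamma(P,R)$ from $KP$ by adjoining, for each $r\in R$, a generator $r^\circ$ of degree $-1$ and length $2$ with $dr^\circ=r$.

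Second, let $W$ be a \emph{cubic potential} on a finite quiver $Q$, that is, a combination of cycles of length $3$. The \emph{Ginzburg dg algebra} $\Gamma(Q,W)$ has the following generators: the arrows $z$ of $Q$, reversed arrows $z^*$ of degree $-1$ and length $2$, and a loop $t_i$ of degree $-2$ and length $3$ at each vertex $i$. The differential is given by
\[
dz^*=\partial_zW,\qquad dt_i=e_i\sum_z(zz^*-z^*z)\,e_i,
\]
where $\partial_z$ is the cyclic derivative. If $M$ is the adjacency matrix of $Q$, then the Euler series is the inverse of
\begin{equation}\label{p}
p(t):=I-Mt+M^{\tr}t^2-It^3 .
\end{equation}
We say that $W$ is \emph{CY} if $\Gamma(Q,W)$ is acyclic. In this case the Jacobian algebra $H^0\Gamma(Q,W)$ is $3$-CY of Gorenstein parameter $3$; see \cite[Theorem 6.3]{Ke}, and \cite[Theorem 5.3.1]{Gi} for the converse.

\subsection{Rules}

We use the following form of the halting problem.

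\begin{df}
A \emph{rule} consists of a finite set $\Delta$, two further symbols $\alpha$ and $\beta$, and a partial function
\[
\phi:(\Delta\sqcup\{\alpha\})\times(\Delta\sqcup\{\beta\})\dashrightarrow\Delta .
\]
We require that $\phi(\alpha,\beta)$ is defined, and that $\phi(\alpha,*)=\phi(*,*)=\phi(*,\beta)=*$ for some $*\in\Delta$. For $p,q\geq1$ we put
\[
c(p,0):=\alpha,\qquad c(0,q):=\beta,\qquad c(p,q):=\phi\bigl(c(p,q-1),\,c(p-1,q)\bigr).
\]
The rule \emph{halts} if some $c(p,q)$ is undefined.
\end{df}

The symbol $*$ serves only to make our matrices $n$-positive.

\begin{lem}\label{halt}
The set of rules that do not halt is not recursively enumerable.
\end{lem}

\begin{proof}
Consider a Turing machine started in cell $0$ of a blank tape. Let $\Sigma$ consist of the tape symbols and the pairs (state, tape symbol). Let $0\in\Sigma$ be the blank and $s_0\in\Sigma$ the initial content of cell $0$. The next content of a cell is given by a partial function $\psi:\Sigma^3\dashrightarrow\Sigma$ of the contents of this cell and its two neighbours. We leave $\psi$ undefined exactly when the middle entry carries the halting state.

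Put $\Delta:=\Sigma\sqcup\Sigma^2\sqcup\{*\}$ and $\phi(\alpha,\beta):=s_0$. Besides the required values at $*$, define for $x,y,z\in\Sigma$
\begin{align*}
\phi(x,y)&=(x,y),&\phi(\alpha,y)&=(0,y),&\phi(x,\beta)&=(x,0),\\
\phi((x,y),(y,z))&=\psi(x,y,z),&\phi(\alpha,(y,z))&=\psi(0,y,z),&\phi((x,y),\beta)&=\psi(x,y,0).
\end{align*}
By induction, the entries $c(p,q)$ with $p,q\geq1$ and $p+q=2k+2$, ordered by $q$, are the contents of the cells $-k,\dots,k$ at time $k$. So the rule halts if and only if the machine does.
\end{proof}

\section{Main result}

We fix $n\geq2$ and a rule $\phi$. Our goal is the following theorem.

\begin{thm}\label{main}
From $\phi$ and $n$ one can compute, independently of $K$, a quiver $Q$, a cubic potential $W$ on $Q$ with integer coefficients, and an $n$-positive unitriangular matrix $C$, such that the following are equivalent.
\begin{enumerate}
\item[(a)] The rule $\phi$ does not halt.
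\item[(b)] The potential $W$ is CY.
\item[(c)] Some cubic potential on $Q$ is CY.
\item[(d)] $C$ is the Cartan matrix of some $n$-representation infinite algebra.
\end{enumerate}
\end{thm}

\subsection{Generic quadratic relations detect halting}\label{s1}

We call the elements of
\[
X:=\{\alpha,\beta\}\sqcup\{\text{pairs on which $\phi$ is defined}\}
\]
\emph{tiles}. Their \emph{values} are $|\alpha|:=\alpha$, $|\beta|:=\beta$ and $|(x,y)|:=\phi(x,y)$. For tiles $\xi$ and $\eta$ we write
\begin{itemize}
\item $\xi\nearrow\eta$ if $\eta$ is a pair with first entry $|\xi|$, or if $\xi=\eta=\beta$;
\item $\xi\searrow\eta$ if $\xi$ is a pair with second entry $|\eta|$, or if $\xi=\eta=\alpha$.
\end{itemize}
Let $G$ be a finite abelian group and let $g_\uparrow,g_\downarrow\in G$. We define a quiver $P=P(G,g_\uparrow,g_\downarrow)$ with vertex set $X\times G$. It has an \emph{up arrow} $(\xi,g)\to(\eta,g+g_\uparrow)$ whenever $\xi\nearrow\eta$, and a \emph{down arrow} $(\xi,g)\to(\eta,g+g_\downarrow)$ whenever $\xi\searrow\eta$.

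A down arrow followed by an up arrow is a \emph{valley}, and an up arrow followed by a down arrow is a \emph{peak}. The peak from $(\alpha,g)$ to $(\beta,g+g_\uparrow+g_\downarrow)$ is called a \emph{seed} and denoted by $\varsigma_g$. The definitions give at once:
\begin{enumerate}
\item[(P1)] There is at most one peak from a vertex over $\xi$ to a given vertex over $\eta$. Its middle tile is $(|\xi|,|\eta|)$.
\item[(P2)] The only arrow ending at a vertex over $\alpha$ is a down arrow starting over $\alpha$. The only arrow starting at a vertex over $\beta$ is an up arrow ending over $\beta$. In particular, no valley is parallel to a seed.
\end{enumerate}

Let $N_{ij}$ be the number of valleys and seeds from $i$ to $j$. A subspace $R=\bigoplus_{i,j}R_{ij}$ of $KP$ is \emph{admissible} if each $R_{ij}$ has dimension $N_{ij}$ and lies in the span of the valleys and peaks from $i$ to $j$. Let $M_P$ be the adjacency matrix of $P$, and put
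\[
Z(t):=(I-M_Pt+Nt^2)^{-1}.
\]
For a valley $\gamma$, let $\gamma^\wedge$ be the parallel peak if there is one, and let $\gamma^\wedge:=0$ otherwise. Given scalars $\lambda=(\lambda_\gamma)$, we let $R_\lambda$ consist of the seeds and the elements $\gamma-\lambda_\gamma\gamma^\wedge$. Then $R_\lambda$ is a basis of an admissible subspace, and $\Gamma(P,R_\lambda)$ has Euler series $Z(t)$. We write $R_1$ when all $\lambda_\gamma$ equal $1$.

This subsection is devoted to the next result.

\begin{prop}\label{quad}
\begin{enumerate}
\item $\Gamma(P,R_1)$ is acyclic if and only if $\phi$ does not halt.
\item If $\phi$ halts, then there is no admissible $R$ for which $KP/(R)$ has Hilbert series $Z(t)$.
\item All coefficients of $Z(t)$ are nonnegative.
\end{enumerate}
\end{prop}

Let $B_\lambda$ be the quotient of $KP$ by the relations $\gamma-\lambda_\gamma\gamma^\wedge$ alone. By (P2), the paths containing a seed are exactly the paths
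\[
\omega_{g,p,q}:=(\text{$p-1$ down arrows})\cdot\varsigma_g\cdot(\text{$q-1$ up arrows})\qquad(g\in G,\ p,q\geq1).
\]

\begin{lem}\label{basis}
The paths without valleys form a basis of $B_\lambda$. The cohomology of $\Gamma(P,R_\lambda)$ lies in degrees $0$ and $-1$, and $H^{-1}\Gamma(P,R_\lambda)$ has a homogeneous basis indexed by the paths $\omega_{g,p,q}$ that vanish in $B_\lambda$.
\end{lem}

\begin{proof}
Let $\Gamma'\subset\Gamma(P,R_\lambda)$ be the dg subalgebra obtained by omitting the generators $\varsigma_g^\circ$. Use the alphabet ${\downarrow}>{\uparrow}$. Label each arrow by its direction, and the generator belonging to a valley $\gamma$ by ${\downarrow\uparrow}$. Then $d_0$ sends this generator to $\gamma$.

Two valleys in a path cannot overlap. Hence $(\Gamma',d_0)$ is a direct sum of complexes indexed by the paths of $P$, and a path with $k$ valleys contributes the $k$-th tensor power of $K\xrightarrow{\sim}K$. By Lemma \ref{lead}, $\Gamma'$ is acyclic, and $H^0\Gamma'=B_\lambda$ has the stated basis.

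By (P2), the quotient complex $\Gamma(P,R_\lambda)/\Gamma'$ is concentrated in degree $-1$. It has a basis obtained from the $\omega_{g,p,q}$ by replacing $\varsigma_g$ with $\varsigma_g^\circ$, and the connecting map sends these elements to $\omega_{g,p,q}\in B_\lambda$. The algebra $B_\lambda$ is graded by the source and by the numbers of up and down arrows, and different $\omega_{g,p,q}$ lie in different components. So those that are nonzero are linearly independent, and the claim follows from the long exact sequence.
\end{proof}

\begin{lem}\label{diamond}
If $\phi$ does not halt, then all $\omega_{g,p,q}$ are nonzero in $B_1$. If $\phi$ halts, then there are $p,q$ such that $\omega_{g,p,q}=0$ in $B_\lambda$ for all $g$ and $\lambda$.
\end{lem}

\begin{proof}
Put $T(p,0):=\alpha$ and $T(0,q):=\beta$ for $p,q\geq1$. Whenever $c(p,q)$ is defined, let $T(p,q)$ be the tile $(c(p,q-1),c(p-1,q))$. Then
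\[
T(p,q-1)\nearrow T(p,q)\quad\text{and}\quad T(p,q)\searrow T(p-1,q)
\]
as soon as the tiles involved are defined. Consider lattice paths from $(p,0)$ to $(0,q)$ with steps $(0,1)$ and $(-1,0)$ that avoid $(0,0)$. If all their tiles are defined, they give paths in $P$ starting at a chosen vertex over $\alpha$. The lowest lattice path gives $\omega_{g,p,q}$. The highest one, which passes through $(p,q)$, gives a path without valleys.

Let $(p',q')\neq(1,1)$. By (P1), the valley
\[
\gamma:\ T(p',q'-1)\searrow T(p'-1,q'-1)\nearrow T(p'-1,q')
\]
has a parallel peak if and only if $c(p',q')$ is defined, and then this peak passes through $T(p',q')$. Thus the relation at $\gamma$ moves the lattice path across one unit square, at the cost of the factor $\lambda_\gamma$.

If $\phi$ does not halt, we can move the lowest path to the highest one. So $\omega_{g,p,q}$ is a basis element of $B_1$ by Lemma \ref{basis}. If $\phi$ halts, choose an undefined $c(p,q)$ with $p+q$ minimal. We can cross every square except the last one. Then $\omega_{g,p,q}$ becomes a multiple of a path containing a valley $\gamma$ with $\gamma^\wedge=0$, so it vanishes.
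\end{proof}

\begin{proof}[Proof of Proposition \ref{quad}]
(1) This follows from Lemmas \ref{basis} and \ref{diamond}.

(2) The admissible subspaces form a product of Grassmannians. By (P1), those spanned by some $R_\lambda$ form a nonempty open subset, which is therefore dense. By Lemmas \ref{basis} and \ref{diamond}, there are vertices $i,j$ and a length $d$, independent of $\lambda$, such that
\[
\dim e_i\bigl(KP/(R_\lambda)\bigr)_d\,e_j>\bigl(\text{coefficient of $t^d$ in }Z(t)_{ij}\bigr).
\]
The left side is an upper semicontinuous function of the admissible subspace. Hence the strict inequality holds for every admissible subspace.

(3) By the proof of Lemma \ref{basis}, $Z(t)$ counts the paths without valleys minus the paths $\omega_{g,p,q}$. It suffices to find a path parallel to $\omega_{g,p,q}$ consisting of $q$ up arrows followed by $p$ down arrows. For $p=q=1$ take the seed. Otherwise take the path through the tiles $\alpha,(\alpha,*),(*,*),\dots,(*,*),(*,\beta),\beta$.
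\end{proof}

\subsection{Quadratic presentations extend to potentials}\label{s2}

In this subsection $P$ is any finite quiver, with vertex set $V$, and $R$ is any finite set of quadratic relations. Suppose that we are given permutations $\pi$ and $\pi_a$ of $V$, one $\pi_a$ for each arrow $a$ of $P$, such that
\begin{equation}\label{perm}
\pi_a(\pi(t(a)))=s(a).
\end{equation}
We introduce the following \emph{letters}, each with a permutation of $V$.
\[
\begin{array}{c|ccccc}
\text{letter}&b,\ v&u,\ x_2&x_1,\ x_3&y_a&\bar y_a\\ \hline
\text{permutation}&\mathrm{id}&\pi&\pi^{-1}&\pi_a&\pi_a^{-1}
\end{array}
\]
The quiver $Q$ has vertex set $V$ and three kinds of arrows:
\begin{itemize}
\item the arrows of $P$;
\item an arrow $\hat r:t(r)\to s(r)$ for each $r\in R$;
\item for each letter and each $i\in V$, a \emph{lettered} arrow from $i$ to the image of $i$ under the permutation of that letter.
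\end{itemize}
A word in the letters, together with a starting vertex, determines a path in $Q$. Let $Y$ be the set of letters other than $b$ and $u$. We define a bijection $\sigma$ from $Y$ to the set of letters other than $b$ and $x_1$ by
\[
x_1\mapsto x_2\mapsto x_3\mapsto u,\qquad v\mapsto v,\qquad y_a\mapsto\bar y_a\mapsto y_a .
\]
Then we put
\[
W:=\sum_{i\in V}e_i\Bigl(\,\sum_{y\in Y}b\,y\,\sigma(y)+u\,v\,x_1\Bigr)+\sum_{a}a\,u\,y_a+\sum_{r\in R}\hat r\,r .
\]
All terms are cycles, by the table and \eqref{perm}.

\begin{prop}\label{pot}
The potential $W$ is CY if and only if $\Gamma(P,R)$ is acyclic. Moreover, if the Euler series of $\Gamma(P,R)$ has nonnegative coefficients, then so does that of $\Gamma(Q,W)$.
\end{prop}

\begin{proof}
Since $\partial_{\hat r}W=r$, the arrows of $P$ and the generators $\hat r^*$ generate a dg subalgebra of $\Gamma:=\Gamma(Q,W)$, which we identify with $\Gamma(P,R)$. The ideal generated by all other generators is stable under $d$. Hence $\Gamma(P,R)$ is a retract of $\Gamma$, and the ``only if'' part follows.

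For the rest we apply Lemma \ref{lead}. Our alphabet consists of the letters and a new symbol $\bullet$, ordered by
\[
b>u>x_1>(\text{the other letters, in any order})>\bullet .
\]
Lettered arrows are labelled by their letters, and all other arrows of $Q$ by $\bullet$. The remaining labels are as follows, where $a$ is an arrow of $P$ and $y\in Y$.
\[
\begin{array}{c|cccccc}
g&b^*&x_1^*&\sigma(y)^*&a^*&\hat r^*&t_i\\ \hline
[g]&x_1x_2&uv&by&uy_a&\bullet\bullet&bx_1x_2\\
d_0g&x_1x_2&uv&by&uy_a&r&bb^*-x_2^*x_2
\end{array}
\]
Let us check the last row.
\begin{itemize}
\item We have $\partial_bW=\sum_{y\in Y}y\,\sigma(y)$, and $x_1$ is the largest letter in $Y$.
\item We have $\partial_{x_1}W=uv+x_2b$.
\item The only term of $\partial_{\sigma(y)}W$ that begins with $b$ is $by$.
\item Apart from $uy_a$, all terms of $\partial_aW$ have label $\bullet\bullet$.
\item The terms of $dt_i$ whose labels begin with $b$ are $bb^*$, with label $bx_1x_2$, and the $\sigma(y)^*\sigma(y)$, with labels $b\,y\,\sigma(y)$. The largest of the latter occurs for $y=x_1$.
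\end{itemize}

Let $E\subset(\Gamma,d_0)$ be the dg subalgebra generated by the lettered arrows, their duals, the $a^*$ and the $t_i$. We claim that $E$ is acyclic. Call a path of length $2$ \emph{special} if it is $d_0g$ for a generator $g$ of $E$ of degree $-1$. Different generators give different special paths. Among the special paths are all paths with word $bx_1$ or $x_1x_2$.

A special path begins with $b$, $u$ or $x_1$, and it ends with one of these letters only if its word is $bx_1$. So two special subpaths of a path can overlap only inside a subpath $bx_1x_2$, and such a subpath overlaps no further special subpath. Now $E$ is a direct sum of complexes indexed by the lettered paths. The summand of a path is a tensor product, with one factor $K\xrightarrow{\sim}K$ for each isolated special subpath, and one factor
\[
Kt_i\longrightarrow Kbb^*\oplus Kx_2^*x_2\longrightarrow Kbx_1x_2
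\]
for each subpath $bx_1x_2$. All these factors are exact, which proves the claim.

The generators of $(\Gamma,d_0)$ are partitioned among three dg subalgebras: $\Gamma(P,R)$, the path algebra on the arrows $\hat r$, and $E$. Cut each path into maximal subpaths lying in one of them. This writes $(\Gamma,d_0)$ as the direct sum of $K^V$ and of tensor products, over $K^V$, of the positive length parts of the three subalgebras. The assertion on Euler series follows. If $\Gamma(P,R)$ is acyclic, then $(\Gamma,d_0)$ is acyclic by the K\"unneth formula, and so is $\Gamma$ by Lemma \ref{lead}.
\end{proof}

\subsection{The Cartan matrix determines whether the rule halts}

We now define the objects in Theorem \ref{main}. Take $P:=P(\Z/100,10,11)$ with the relations $R_1$, so that $V=X\times\Z/100$. The \emph{weight} of a pair of vertices $((\xi,g),(\eta,g'))$, or of a path between them, is $g'-g\in\Z/100$.

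For an arrow $a$ of $P$ of weight $w\in\{10,11\}$, let $\tau_a$ be the permutation of $X$ that exchanges the tiles at the two ends of $a$ and fixes all others. The permutations
\[
\pi(\xi,g):=(\xi,g-5),\qquad\pi_a(\xi,g):=(\tau_a\xi,\;g+5-w)
\]
satisfy \eqref{perm}. Let $(Q,W)$ be the quiver with potential obtained from them in Subsection \ref{s2}. The weights of its arrows are
\begin{equation}\label{weights}
10,\ 11\ \ (\text{arrows of }P),\qquad-21\ \ (\text{arrows }\hat r),\qquad0,\pm5,\pm6\ \ (\text{lettered arrows}).
\end{equation}
Let $M$ be the adjacency matrix of $Q$ and $p(t)$ the polynomial \eqref{p}. We define matrices $q_m$ and $h_m$, equal to zero for $m<0$, by
\[
q(t):=(1-t)^{n-2}p(t)=\sum_m(-1)^mq_mt^m,\qquad q(t)^{-1}=\sum_mh_mt^m .
\]
Finally, let $C$ be the block matrix $(h_{l-k})_{0\leq k,l\leq n}$, indexed by $V\times\{0,\dots,n\}$. It is unitriangular since $h_0=I$. From $t^3p(t^{-1})=-p(t)^{\tr}$ we obtain the first of the identities
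\begin{equation}\label{sym}
q_{n+1-m}=q_m^{\tr},\qquad C^{-1}=\bigl((-1)^{l-k}q_{l-k}\bigr)_{0\leq k,l\leq n},
\end{equation}
and the second holds because $C$ is a triangular block Toeplitz matrix.

\begin{lem}\label{positive}
The matrix $C$ is $n$-positive.
\end{lem}

\begin{proof}
By Propositions \ref{quad}(3) and \ref{pot}, the series $p(t)^{-1}$ has nonnegative coefficients. Hence so do the matrices $h_m$. The map
\[
\sum_mf_mt^m\longmapsto\Bigl(\sum_{d\geq0}f_{d(n+1)+l-k}\,s^d\Bigr)_{0\leq k,l\leq n}
\]
is a ring homomorphism on matrix power series. By \eqref{sym}, it sends $q(t)$ to $C^{-1}-(-1)^ns\,C^{-\tr}$. Applying it to $q(t)^{-1}$ and using \eqref{cox}, we find that $C\Phi^d=(h_{d(n+1)+l-k})_{k,l}$.
\end{proof}

The next lemma shows that $C$ controls the preprojective algebra of every possible realization.

\begin{lem}\label{koszul}
Let $\La$ be a basic $n$-representation infinite algebra with Cartan matrix $C$, and put $S:=\La/\rad\La$. Give the elements of $e_{(i,k)}\widehat\La_de_{(j,l)}$ the length $d(n+1)+l-k$. This defines an $\mathbb N$-grading of $\widehat\La$ whose length $0$ part is $S$. The space $\Tor_m^{\widehat\La}(S,S)$ is concentrated in length $m$, and
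\[
\dim e_{(i,k)}\Tor^{\widehat\La}_m(S,S)\,e_{(j,l)}=
\begin{cases}(q_m)_{ij}&\text{if }l\equiv k+m \pmod{n+1},\\0&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
Elements with $d\geq1$ have positive length, and $C$ is block upper triangular with identity blocks on the diagonal. This gives the first assertion, and it follows that $\Tor_m$ lives in lengths $\geq m$. The duality in \eqref{betti} exchanges the length $L$ part of $\Tor_m$ with the length $n+1-L$ part of $\Tor_{n+1-m}$. So $\Tor_m$ also lives in lengths $\leq m$.

It remains to compute the dimension when $l\equiv k+m$ and $0\leq m\leq n+1$. Suppose that $k+m\leq n$. Then $d=0$, and only $\beta^0_m$ contributes to the block $(k,k+m)$ of $\sum_{m'}(-1)^{m'}\beta^0_{m'}=C^{-1}$. By \eqref{sym}, the dimension is $(q_m)_{ij}$. Suppose now that $k+m>n$. Then $d=1$ and $l+(n+1-m)=k$. By \eqref{betti} and the previous case, the dimension is $(q_{n+1-m})_{ji}=(q_m)_{ij}$.
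\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
The data $Q$, $W$ and $C$ are computable and independent of $K$, and $C$ is $n$-positive by Lemma \ref{positive}.

(a)$\Rightarrow$(b) follows from Propositions \ref{quad}(1) and \ref{pot}, and (b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(d). Let $J$ be the Jacobian algebra of a cubic CY potential on $Q$. It is $3$-CY of Gorenstein parameter $3$, with Hilbert series $p(t)^{-1}$. Put $A:=J\otimes_KK[z_1,\dots,z_{n-2}]$ with $\deg z_i=1$. Then $A$ is $(n+1)$-CY of Gorenstein parameter $n+1$, with Hilbert series $q(t)^{-1}$. By Theorem \ref{corr}(2), the algebra $\nabla A$ is $n$-representation infinite, and its Cartan matrix is $C$.

(d)$\Rightarrow$(a). Let $\La$ be as in Lemma \ref{koszul}. That lemma shows that $\widehat\La$ is given by a quiver $Q'$ with vertex set $V\times\Z/(n+1)$ and quadratic relations. There are $(q_1)_{ij}$ arrows from $(i,k)$ to $(j,k+1)$, and the relations from $(i,k)$ to $(j,k+2)$ form a space of dimension $(q_2)_{ij}$. We define weights in $Q'$ by projecting to $V$.

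Each $q_m$ is a linear combination of $I$, $M$ and $M^{\tr}$, and
\[
q_1=M+(n-2)I,\qquad q_2=M^{\tr}+(n-2)M+\tbinom{n-2}{2}I .
\]
Hence \eqref{weights} has the following consequences.
\begin{enumerate}
\item[(i)] The arrows of $Q'$ of weight $10$ or $11$ form the quiver
\[
P':=P\bigl(\Z/100\times\Z/(n+1),\,(10,1),\,(11,1)\bigr).
\]
\item[(ii)] A path of length $2$ in $Q'$ has weight $20$, $21$ or $22$ if and only if it lies in $P'$. Indeed, the weight of any other such path is represented by an integer between $-42$ and $17$. The paths of length $2$ and weight $21$ are the valleys and peaks of $P'$.
\item[(iii)] If $(i,j)$ has weight $20$ or $22$, then $(q_2)_{ij}=0$. If it has weight $21$, then $(q_2)_{ij}=M_{ji}=N_{ij}$.
\item[(iv)] If $(i,j)$ has weight $30$, $31$, $32$ or $33$, then $(q_3)_{ij}=0$.
\end{enumerate}

Let $R$ be the space of quadratic relations of $\widehat\La$ of weight $21$. By (ii) and (iii), it is an admissible subspace of $KP'$, and the relations of other weights involve no path of $P'$. Put $B:=KP'/(R)$. We obtain homomorphisms of graded algebras
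\[
B\longrightarrow\widehat\La\longrightarrow B
\]
whose composite is the identity, where the second one kills the arrows outside $P'$. Consequently $\Tor^B_m(S,S)$ is a direct summand of $\Tor_m^{\widehat\La}(S,S)$ as a graded $S$-bimodule.

In particular, $\Tor_3^B(S,S)$ is concentrated in length $3$. It is therefore supported on pairs of vertices joined by a path of length $3$ in $P'$, and such a path has weight between $30$ and $33$. By (iv) and Lemma \ref{koszul}, we get $\Tor_3^B(S,S)=0$. So the minimal resolution of $S$ over $B$ has only three terms, given by the vertices, the arrows and $R$. Thus the Hilbert series of $B$ is the series $Z(t)$ of the quiver $P'$. Proposition \ref{quad}(2), applied to $P'$, shows that $\phi$ does not halt.
\end{proof}

Together with Lemma \ref{halt}, the theorem gives the result announced in the title.

\begin{cor}\label{cor1}
\begin{enumerate}
\item For each $n\geq2$, the set of Cartan matrices of $n$-representation infinite algebras is not recursively enumerable. No algorithm recognizes them, even among $n$-positive unitriangular matrices.
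\item The set of quivers that carry a cubic CY potential is not recursively enumerable.
\end{enumerate}
\end{cor}

In the next two corollaries, algebras and potentials are given by coefficients in the algebraic closure of the prime field of $K$.

\begin{cor}\label{cor2}
Let $n\geq2$, and let $\mathcal S$ be a recursively enumerable family of $n$-representation infinite algebras. Then there is an $n$-representation infinite algebra whose Cartan matrix is not that of any algebra obtained from $\mathcal S$ by a sequence of $m$-APR tilts with $1\leq m\leq n$.
\end{cor}

\begin{proof}
All these tilts are $n$-representation infinite by \cite[Theorem 3.1]{MY}. They can be computed by linear algebra, so their Cartan matrices form a recursively enumerable set. Now apply Corollary \ref{cor1}(1).
\end{proof}

The same proof applies to any other computable operations that preserve $n$-representation infiniteness. For individual algebras, very few vertices are needed.

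\begin{cor}\label{cor3}
\begin{enumerate}
\item No algorithm decides whether a given cubic potential on a quiver with one vertex is CY.
\item For each $n\geq2$, no algorithm decides whether a given algebra of global dimension at most $n$ with $3\cdot2^{n-2}$ simple modules is $n$-representation infinite.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Let $P^\flat$ be obtained from $P$ by identifying all vertices. Every word in the generators of $\Gamma(P,R_1)$ factors uniquely into maximal composable subwords, and the differential respects this factorization. So $\Gamma(P^\flat,R_1)$ is the direct sum of $K$, the complexes $e_i\Gamma(P,R_1)_{>0}\,e_j$ of positive length, and certain tensor products of these. Hence it is acyclic if and only if $\Gamma(P,R_1)$ is. Apply Proposition \ref{pot} to $P^\flat$, with trivial permutations. By Proposition \ref{quad}(1), the resulting potential is CY if and only if $\phi$ does not halt.

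(2) Let $W$ be a cubic potential on a quiver $Q$ with one vertex. If its cyclic derivatives are linearly dependent, which can be tested, then $W$ is not CY. Assume that they are independent. Let $J$ be the Jacobian algebra and put $\La:=(J_{l-k})_{0\leq k,l\leq2}$. This algebra has three simple modules and global dimension at most $2$.

By \cite[Theorem 6.10]{Ke}, the derived $3$-preprojective algebra $\bigoplus_{d\geq0}\nu_2^{-d}\La$ is quasi-isomorphic to the Ginzburg dg algebra of the quiver with potential attached to the minimal relations of $\La$. Here this is the $\Z/3$-covering of $(Q,W)$, and its Ginzburg dg algebra is, as a complex, the sum of three copies of $\Gamma(Q,W)$. So $\La$ is $2$-representation infinite if and only if $W$ is CY. This settles the case $n=2$.

In general, let $H$ be the Kronecker algebra and put $\La':=\La\otimes_KH^{\otimes(n-2)}$. Then
\[
\nu_n^{-d}\La'\simeq\nu_2^{-d}\La\otimes_K(\nu_1^{-d}H)^{\otimes(n-2)},
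\]
and each $\nu_1^{-d}H$ is a nonzero module. Hence $\La'$ is $n$-representation infinite if and only if $\La$ is $2$-representation infinite.
\end{proof}

We close with three instances of Theorem \ref{main}.

\begin{ex}\
\begin{enumerate}
\item Let $\Delta=\{s,*\}$, and let $\phi$ be defined only by $\phi(\alpha,\beta)=s$ and the three required values at $*$. There are six tiles, so $Q$ has $600$ vertices. The rule halts because $c(2,1)=\phi(\alpha,s)$ is undefined. In the quiver $P$ this is visible in the path
\[
\alpha\searrow\alpha\nearrow(\alpha,\beta)\searrow\beta,
\]
which vanishes for two independent reasons: it contains a seed, and it contains a valley with no parallel peak. So $C$ is $n$-positive, but it is not the Cartan matrix of any $n$-representation infinite algebra.
\item Add the values $\phi(\alpha,s)=\phi(s,s)=\phi(s,\beta)=s$. Now $c(p,q)=s$ for all $p,q\geq1$, and there are nine tiles. The potential $W$ is CY, and $C$ is realized by an $n$-representation infinite algebra with $900(n+1)$ simple modules.
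\item Apply the proof of Lemma \ref{halt} to a Turing machine that searches for a contradiction in ZFC. We obtain an explicit matrix which is the Cartan matrix of a $2$-representation infinite $\mathbb C$-algebra if and only if ZFC is consistent.
\end{enumerate}
\end{ex}

\end{document}
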